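\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem*{convention}{Convention}
\newtheorem*{question}{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GSpin}{GSpin}
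\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[Tame non-symplectic groups on K3 surfaces]{Tame non-symplectic groups acting on $K3$ surfaces in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that in every characteristic $p$ the tame non-symplectic actions of finite groups on $K3$ surfaces are classified, up to deformation, by the complex actions of order prime to $p$. We determine which of these groups act on the superspecial $K3$ surface and, for odd $p$, all heights and Artin invariants that occur for a given group.
\end{abstract}
\maketitle

\section{Introduction}
The finite groups of automorphisms of complex $K3$ surfaces have been classified in a series of works by Nikulin \cite{Ni}, Mukai \cite{Mu}, Brandhorst and Hashimoto \cite{BHa}, and Brandhorst and Hofmann \cite{BHo}. We are concerned with the same problem in positive characteristic.
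\begin{question}
Let $k$ be an algebraically closed field of characteristic $p>0$. Which finite groups act on $K3$ surfaces over $k$, in how many ways, and on which surfaces?
\end{question}
\noindent A \textit{pair} $(X,G)$ consists of a $K3$ surface $X$ and a finite group $G\subset\Aut(X)$. We write $\chi$ for the character of $G$ on $H^0(X,\Omega^2_X)$, $G_s$ for its kernel, and $n=[G:G_s]$ for the \textit{non-symplectic index}. The pair is \textit{non-symplectic} if $n>1$, and \textit{tame} if $p\nmid|G|$. For $p>11$ all pairs are tame \cite[Theorem 2.1]{DK}. Two pairs lie in the same \textit{deformation class} if, up to isomorphism, they are joined by a chain of connected families of $K3$ surfaces with a fibrewise faithful group action.

The tame symplectic groups were classified by Dolgachev and Keum \cite{DK} and by Ohashi and Sch\"utt \cite{OS}; some of them do not occur over $\C$. For wild symplectic groups see also \cite{WZ1,WZ2}. Beyond the symplectic case, Keum \cite{Ke} found the orders of tame automorphisms, and Vlachos \cite{Vl} classified the surfaces whose full automorphism group is finite. The work closest to ours is that of Friesen. By \cite[Theorem 1.1]{Fr}, if $p>11$ and $G_s$ does not occur over $\C$, then $G=G_s$. Moreover, \cite[Theorem 1.2]{Fr} lists the indices $n$ which occur on the superspecial $K3$ surface when $G_s$ is one of Mukai's eleven maximal groups.

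Our main result classifies all tame non-symplectic pairs, with no hypothesis on $p$, on $G_s$ or on the surface.

\begin{Theorem}\label{main}
Let $p$ be any prime. Every tame non-symplectic pair over $k$ lifts to the Witt vectors $W(k)$, and lifting induces a bijection
\[
\left\{\begin{array}{c}\text{deformation classes of tame}\\ \text{non-symplectic pairs over }k\end{array}\right\}
\longrightarrow
\left\{\begin{array}{c}\text{deformation classes of complex}\\ \text{non-symplectic pairs, }p\nmid|G|\end{array}\right\}.
\]
It preserves $G$, $G_s$ and the $G$-lattices $H^2(-,\Z_\ell)$ for $\ell\ne p$.
\end{Theorem}
\noindent Neither hypothesis on the action can be dropped, as the wild groups in \cite{Fr} and the symplectic groups in \cite{OS} show. Following \cite{BHo}, we call $(X,G)$ \textit{saturated} if $G_s$ contains every automorphism that fixes $H^2(X,\Q_\ell)^{G_s}$ pointwise.

\begin{Corollary}\label{cor}
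Let $p$ be any prime.
\begin{itemize}
\item[(i)] If $(X,G)$ is tame and $G_s$ has no faithful symplectic action on a complex $K3$ surface, then $G=G_s$.
\item[(ii)] A finite group of order prime to $p$ acts faithfully on a $K3$ surface over $k$ if and only if it acts faithfully on a complex $K3$ surface, or $p$ is odd and it embeds into $M_{23}$ with exactly four orbits on $24$ letters, whose lengths satisfy $\bigl(\frac{l_1l_2l_3l_4}{p}\bigr)=-1$. For $p>11$ no other finite group acts faithfully.
\item[(iii)] For $p>19$ there are exactly $4167$ deformation classes of saturated non-symplectic pairs over $k$.
\end{itemize}
\end{Corollary}

We next describe the surfaces on which a given group acts. For a complex non-symplectic pair $(Y,G)$, let $T\subset H^2(Y,\Z)$ be the smallest primitive sublattice whose complexification contains the $\chi$-eigenspace, and put $m=\rk T/\varphi(n)$. Both can be read off from the classification in \cite{BHo}.

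\begin{Theorem}\label{superspecial}
Let $p$ be any prime, $G$ a finite group of order prime to $p$, and $N\subset G$ a normal subgroup of index $n>1$. Then $G$ acts faithfully on the superspecial $K3$ surface over $k$ with $G_s=N$ if and only if $n\mid p+1$ and there is a complex pair $(Y,G)$ with $G_s=N$ which, in case $n=m=2$, satisfies $\bigl(\frac{-\det T}{p}\bigr)=-1$.
\end{Theorem}
\noindent When $N$ is a maximal group of Mukai, this is the criterion behind \cite[Theorem 1.2]{Fr}. For odd $p$ it is a special case of the next theorem. We say that a $K3$ surface has \textit{type} $(r,1)$ if it has finite height $r$, and \textit{type} $(r,-1)$ if it is supersingular of Artin invariant $r$. Let $e$ be the order of $p$ in $(\Z/n\Z)^\times/\{\pm1\}$. A type $(r,\epsilon)$ with $r\geq1$ is \textit{admissible} for a complex pair if
\begin{equation}\label{adm}
\begin{cases}
p^r\equiv\epsilon \pmod n\ \text{ and }\ r\le em, &\text{if }n>2,\\[3pt]
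2r<m,\ \text{ or }\ 2r=m\text{ and }\bigl(\frac{(-1)^r\det T}{p}\bigr)=\epsilon, &\text{if }n=2.
\end{cases}
\end{equation}

\begin{Theorem}\label{types}
Let $p$ be odd, and let $G$ and $N$ be as in Theorem \ref{superspecial}. Then $G$ acts faithfully with $G_s=N$ on some $K3$ surface of type $(r,\epsilon)$ over $k$ if and only if $(r,\epsilon)$ is admissible for some complex pair $(Y,G)$ with $G_s=N$.
\end{Theorem}
\noindent For $p=2$ we prove this statement only for the superspecial type. Wild groups are not treated in this paper.

The lifting statement in Theorem \ref{main} is a short application of Deligne's deformation theory \cite{De}; compare Jang \cite{Ja} for single automorphisms in odd characteristic. The main work lies in the bijectivity. A non-symplectic group need not extend to any smooth model of a surface with good reduction \cite{Ma2}, since the reduction can acquire roots orthogonal to all invariant classes. In the cases of \cite{Fr}, such roots are excluded by an estimate for large $p$ and by computer for small $p$. We exclude them at a generic point of the reduction of any family, by combining a count of moduli with an argument from Springer's theory of regular elements \cite{Sp}.

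It then suffices to find one surface with good reduction in each complex class. For odd $p$ we use surfaces with complex multiplication and the good reduction criterion of Bragg and Yang \cite{BY}, which rests on the Hecke orbit conjecture, proved by D'Addezio and van Hoften \cite{DH}. For $p=2$ we reduce by isogenies to seventeen explicit surfaces. Reduction of surfaces of Picard rank $20$ is proposed for a related purpose in \cite[Section 2]{OS} and used in \cite{Vl}. Injectivity comes from the connectedness of reductions of Shimura varieties \cite{MP2}.

\begin{convention}
Every pair is defined over a countable field. By spreading out and specializing, our statements are unaffected by an extension of algebraically closed fields. We therefore assume that $k$ is countable, put $W=W(k)$, and fix an isomorphism of an algebraic closure of $W[1/p]$ with $\C$. The bijection in Theorem \ref{main} refers to this choice. The letter $\cO$ denotes the ring of integers of a finite extension of $W[1/p]$, which is enlarged when necessary. Roots of unity in $k$ are identified with their Teichm\"uller lifts.
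\end{convention}

\tableofcontents

\section{Preliminaries}
\subsection{Lattice theory}
A \textit{root} in an even lattice is a vector of square $-2$. A lattice is \textit{unimodular at} a prime $q$ if its determinant is prime to $q$.

Let $\Phi$ be the set of roots of a negative definite lattice, $Q$ the lattice spanned by $\Phi$, and $W_\Phi$ the Weyl group. A vector of $\mathfrak h=Q\otimes\C$ is \textit{regular} if it is orthogonal to no root. Its stabilizer in $W_\Phi$ is then trivial. If $\Phi$ is irreducible, $W_\Phi$ consists of the isometries of $Q$ that act trivially on $Q^\vee/Q$. For a homomorphism $\rho\colon G\to O(Q)$ and a character $\chi$ of $G$, let $\mathfrak h^{\rho,\chi}$ be the $\chi$-eigenspace. The next lemma adapts an argument of Springer \cite{Sp} from single elements to groups.

\begin{Lemma}\label{springer}
Let $G$ be finite, and let $\rho,\bar\rho\colon G\to O(Q)$ be homomorphisms which agree modulo $W_\Phi$. Assume that $\mathfrak h^{\rho,\chi}$ contains a regular vector $v$ and that $\dim\mathfrak h^{\bar\rho,\chi}\ge\dim\mathfrak h^{\rho,\chi}$. Then $\rho$ and $\bar\rho$ are conjugate under $W_\Phi$.
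\end{Lemma}
\begin{proof}
Let $\pi\colon\mathfrak h\to\mathfrak h/W_\Phi$ be the quotient map. The actions $\chi^{-1}\rho$ and $\chi^{-1}\bar\rho$ induce the same action of $G$ on the quotient. By Chevalley's theorem, $\C[\mathfrak h]^{W_\Phi}$ is the symmetric algebra on a graded subspace, which we may choose $G$-stable. So $G$ acts linearly on the affine space $\mathfrak h/W_\Phi$, and its fixed locus $B$ is a linear subspace.

As $\pi$ is \'etale at $v$, we have $\dim B=\dim\mathfrak h^{\rho,\chi}$. As $\pi$ is finite, the assumption on dimensions gives $\pi(\mathfrak h^{\bar\rho,\chi})=B$. Hence $wv\in\mathfrak h^{\bar\rho,\chi}$ for some $w\in W_\Phi$. For each $g\in G$, the element $\rho(g)^{-1}w^{-1}\bar\rho(g)w$ lies in $W_\Phi$ and fixes $v$, so it is trivial.
\end{proof}

\subsection{Complex $K3$ surfaces}\label{complex}
We refer to \cite[Section 3]{BHo} for the following facts. Let $(Y,G)$ be a complex non-symplectic pair; $Y$ is then projective. Put $L=H^2(Y,\Z)$ and $S=T^\perp\subset L$. The transcendental lattice $T(Y)$ lies in $T$, and $L^G\subset S\subset\NS(Y)$. The lattice $L^G$ is hyperbolic and $T$ has signature $(2,\rk T-2)$. The lattices $T$, $S$ and $L^G$ are cut out by self-adjoint idempotents of $\Z[1/|G|][G]$. Hence \textit{they are unimodular at every prime not dividing $|G|$}.

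Let $K=\Q(\zeta_n)\subset\C$, with maximal real subfield $K^+$. Then $V=T\otimes\Q$ is a $K$-vector space of dimension $m$, on which $g$ acts as $\chi(g)$. Every character with kernel $G_s$ has multiplicity $m=m(Y,G)$ in $L\otimes\C$. If $n>2$, the intersection form on $V$ is $\Tr_{K/\Q}\langle x,y\rangle$ for a unique hermitian form $\langle\ ,\ \rangle$.

The period domain $\D$ consists of the lines $\C\omega$ in the $\chi$-eigenspace with $\omega^2=0$ and $\omega.\bar\omega>0$. Locally it is the space of $K$-stable positive definite planes in $V\otimes\R$. Its dimension is
\[
\nu(Y,G)=m-1\quad(n>2),\qquad \nu(Y,G)=m-2\quad(n=2).
\]
By the local Torelli theorem, the universal deformation of $(Y,G)$ is parametrized by a neighbourhood of the period of $Y$ in $\D$.

\begin{Definition}
A class $h\in L^G$ with $h^2>0$ is \textit{general} if it is not orthogonal to any non-zero $x\in L^G$ with $x^2\ge-2|G|^2$.
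\end{Definition}
\noindent The excluded hyperplanes are locally finite in the positive cone of $L^G\otimes\R$. If $p\nmid|G|$, the form $x^2/2$ on $L^G$ takes a value prime to $p$. In that case every non-empty open subcone contains a primitive general class $h$ with $p\nmid h^2/2$.

No root $\delta\in\NS(Y)$ is orthogonal to a general class $h$. Indeed, $\delta$ or $-\delta$ is effective, so $x=\sum_g g\delta$ is non-zero. If $\delta.h=0$, then $x^2\ge-2|G|^2$ by the triangle inequality in the negative definite lattice $h^\perp\cap\NS(Y)$.

\subsection{Known results in mixed characteristic}\label{known}
A \textit{smooth model} of a complex projective $K3$ surface $Y$ is a smooth proper algebraic space $\cY$ over some $\cO$ with $\cY\otimes\C\cong Y$. If one exists, we say that $Y$ has \textit{good reduction}. The special fibre $X$ is then a $K3$ surface. Specialization gives an embedding $\NS(Y)\subset\NS(X)$, compatible with $H^2(Y,\Z_\ell)=H^2(X,\Z_\ell)$ for $\ell\ne p$.

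\begin{Theorem}[{\cite[Section 4]{LM}}]\label{models}
Let $Y$ have good reduction and let $h\in\NS(Y)$ be ample. There is a smooth model $\cY$ such that $h$ is nef on $X$. The section ring of $h$ defines a morphism $\cY\to\overline\cY$ to a projective $\cO$-scheme, which contracts the $(-2)$-curves of $X$ orthogonal to $h$ to rational double points and is an isomorphism elsewhere. Any isomorphism between the generic fibres of two smooth models extends to an isomorphism outside finitely many curves in the special fibres.
\end{Theorem}

The $K3$ surfaces with a primitive big and nef class of given degree form a Deligne--Mumford stack, locally of finite type over $\Z$ \cite[Section 2]{Mau}. Over the open locus where the class is ample, the scheme of automorphisms preserving it is finite and unramified. In particular, on a polarized family over a normal integral base, a polarized faithful action on the generic fibre extends to a fibrewise faithful action on the family.

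Recall that $Y$ has \textit{complex multiplication} by a CM field $E$ if $E$ is the algebra of Hodge endomorphisms of $T(Y)\otimes\Q$ and $[E:\Q]=\rk T(Y)$. Such a surface is defined over a number field, and its $\ell$-adic cohomology is potentially unramified away from $\ell$ (see \cite[Section 6]{Ma1}).

\begin{Theorem}[\cite{BY,DH}]\label{BYDH}
Let $p>2$, and let $Y$ be a $K3$ surface over a finite extension of $W[1/p]$ with a polarization of degree prime to $p$. If $H^2(Y_\C,\Q_\ell)$ is potentially unramified for some $\ell\ne p$, then $Y_\C$ has good reduction.
\end{Theorem}
\noindent This is \cite[Theorem 8.10]{BY}. Its hypothesis, \cite[Conjecture 8.2]{BY}, is proved for $p>2$ in \cite{DH}.

\begin{Theorem}[{\cite[Theorems 1.1 and 1.2]{It}}]\label{ito}
Let $Y$ have complex multiplication by $E\subset\C$ and good reduction $X$. Let $\mathfrak q$ be the prime of the maximal real subfield $E^+$ given by the $p$-adic valuation of $\C$.
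\begin{itemize}
\item[a)] If $\mathfrak q$ splits in $E$, then $X$ has height $[E^+_{\mathfrak q}:\Q_p]$.
\item[b)] Otherwise $X$ is supersingular. If moreover $T(Y)\otimes\Z_p$ is unimodular and stable under the maximal order of $E$, then its Artin invariant is the residue degree of $\mathfrak q$.
\end{itemize}
\end{Theorem}

\section{Actions in mixed characteristic}
\subsection{Lifting}
A \textit{lift} of a pair $(X,G)$ over $k$ is a smooth proper algebraic space over some $\cO$, with an action of $G$ and with special fibre $(X,G)$.

\begin{Proposition}\label{lift}
Let $(X,G)$ be a tame non-symplectic pair over $k$. Its universal deformation has base $W[[t_1,\dots,t_\nu]]$ for some $\nu$, and every class in $\NS(X)^G$ extends to it. In particular $(X,G)$ has a projective lift over $W$. The complex fibre $(Y,G)$ of any lift has the same character $\chi$, and $\nu=\nu(Y,G)$.
\end{Proposition}
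\begin{proof}
The universal deformation of $X$ has base $W[[t_1,\dots,t_{20}]]$ \cite{De}, and $G$ acts on it. Since $H^0(X,T_X)=0$, the fixed locus parametrizes the deformations of the pair. Since $p\nmid|G|$, the action can be linearized. So the fixed locus is formally smooth over $W$, with tangent space $H^1(X,T_X)^G$.

Let $X_{A'}$ be an equivariant deformation over an Artinian ring, and let $A=A'/I$, where $I$ is killed by the maximal ideal. Suppose that an invariant class extends to $X_A$. The extension is unique, because $H^1(X,\cO_X)=0$, and hence invariant. The obstruction map $\Pic(X_A)\to H^2(X,\cO_X)\otimes I$ is equivariant, and $G$ acts on its target by $\chi^{-1}\ne1$. So the class extends to $X_{A'}$. Applying this to an invariant ample class, we see that the universal deformation is algebraizable, and any $W$-point of the base gives a projective lift.

The character of $G$ on the relative two-forms of a lift is the Teichm\"uller lift of $\chi$. The relative de Rham cohomology is free, so $\chi$ has multiplicity $m(Y,G)$ in $H^2_{\mathrm{dR}}(X)$. Now $H^1(X,T_X)^G$ is isomorphic to the $\chi$-eigenspace of $H^1(X,\Omega^1_X)$, and the other two graded pieces of $H^2_{\mathrm{dR}}(X)$ have characters $\chi$ and $\chi^{-1}$. This gives $\nu=\nu(Y,G)$.
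\end{proof}
\noindent We write $m(X,G)$ and $\nu(X,G)$ for the invariants of a lift. Thus $m(X,G)$ is the multiplicity in $H^2(X,\overline\Q_\ell)$ of any character with kernel $G_s$.

\begin{Lemma}\label{welldefined}
The deformation class of the complex fibre of a lift depends only on the deformation class of $(X,G)$.
\end{Lemma}
\begin{proof}
Consider the stack over $W$ of $K3$ surfaces with a faithful non-symplectic $G$-action and a primitive invariant ample class. It is smooth by Proposition \ref{lift}. Choose such a class $h$ on $X$. The connected component containing $(X,G,h)$ is irreducible and has a $W$-point, so its generic fibre is geometrically connected. Since $h$ extends to every lift, all lifts of all $k$-points of this component lie in one complex deformation class. Finally, in a family of pairs over a $k$-scheme of finite type, an invariant ample class on a closed fibre extends formally, hence to an \'etale neighbourhood. So the complex deformation class is locally constant on the base.
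\end{proof}

\subsection{Reduction}\label{reductionsetup}
Let $(Y,G)$ be a complex non-symplectic pair with $p\nmid|G|$, and assume that $Y$ has good reduction. Fix an ample class $h\in L^G$ and a smooth model $\cY$ on whose special fibre $X$ the class $h$ is nef. Let $\Phi\subset\NS(X)$ be the set of roots orthogonal to $h$, and $Q$ its span. The contracted curves $C_i$ are a system of simple roots of $\Phi$. We denote by $\rho$ the action of $G$ on $H^2(X,\Q_\ell)=H^2(Y,\Q_\ell)$ which comes from $Y$.

\begin{Proposition}\label{reduction}
In this situation the following hold.
\begin{itemize}
\item[a)] The group $G$ acts faithfully on $X$ with character $\chi$. The pair $(X,G)$ does not depend on the smooth model.
\item[b)] Let $\bar\rho$ be the action on $H^2(X,\Q_\ell)$ given by a). Then $\rho(g)\bar\rho(g)^{-1}\in W_\Phi$ for all $g\in G$.
\item[c)] If $\Phi$ is empty, then $h$ is ample on $X$ and $\cY$ is a lift of $(X,G)$.
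\end{itemize}
\end{Proposition}
\noindent These facts are close to results in \cite{LM,Ma2}. We include the argument.
\begin{proof}
By Theorem \ref{models}, $G$ acts on $\cY$ by birational maps which are isomorphisms in codimension one. So it acts on $\overline\cY$, which proves c). It also acts birationally, hence biregularly, on $X$, and the same theorem shows independence of the model. Reducing a generating relative two-form shows that the character is $\chi$. Suppose that $g$ is trivial on $X$. On the local ring at the generic point of the special fibre, $g$ fixes a uniformizer and acts trivially on the residue field. Its order is prime to $p$, so $g=1$. This proves a).

The closure of the graph of $g$ in $\cY\times\cY$ lies over the graph of $g$ on $\overline\cY$. Its special fibre is therefore the graph of $g$ on $X$ plus an integral combination of products of contracted curves. It follows that the isometry $w=\rho(g)\bar\rho(g)^{-1}$ has the form
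\[
w(x)=x+\sum a_{ij}(x.C_i)C_j,\qquad a_{ij}\in\Z,
\]
where $C_i$ and $C_j$ lie over the same singular point. So $w$ is the identity on $Q^\perp$, preserves each irreducible summand of $Q$, and is trivial on its discriminant group. Hence $w\in W_\Phi$.
\end{proof}

\subsection{A criterion for the absence of roots}
\begin{Proposition}\label{noroots}
In the situation of Section \ref{reductionsetup}, assume that $h$ is general and that $m(X,G)\ge m(Y,G)$. Then $\Phi$ is empty.
\end{Proposition}
\begin{proof}
First, $S$ is primitive in $\NS(X)$. At a prime $\ell\ne p$ this holds because $S$ is primitive in $L$, and at $p$ because $S$ is unimodular at $p$.

By Proposition \ref{reduction} b), both $\rho$ and $\bar\rho$ preserve $Q$. Suppose that $\delta\in\Phi$ is orthogonal to $\mathfrak h^{\rho,\chi}$. Being rational, $\delta$ is orthogonal to the eigenspaces of all Galois conjugates of $\chi$. Hence it lies in $S\otimes\Q_\ell$, and therefore in $S$. This is impossible, since $h$ is ample on $Y$. So $\mathfrak h^{\rho,\chi}$ contains a regular vector.

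The two actions agree on $Q^\perp$, so that
\[
\dim\mathfrak h^{\bar\rho,\chi}-\dim\mathfrak h^{\rho,\chi}=m(X,G)-m(Y,G)\ge0.
\]
By Lemma \ref{springer} they are conjugate on $Q$. Assume that $\Phi$ is non-empty. As $\bar\rho(G)$ fixes $\sum C_i$, the group $\rho(G)$ also fixes a non-zero vector of $Q$. So $x=\sum_g\rho(g)\delta$ is non-zero for some $\delta\in\Phi$. By the first paragraph $x\in L^G$. Moreover $x.h=0$ and $x^2\ge-2|G|^2$, contrary to the generality of $h$.
\end{proof}

\section{Members with good reduction}
Throughout this section, $(Y_0,G)$ is a complex non-symplectic pair with $p\nmid|G|$, and $P_0\subset V\otimes\R$ is the positive plane given by its period.

\subsection{Odd characteristic}
\begin{Proposition}\label{CM}
Let $p$ be odd and let $(r,\epsilon)$ be admissible for $(Y_0,G)$. Then the deformation class of $(Y_0,G)$ contains a pair $(Y,G)$ such that $Y$ has good reduction of type $(r,\epsilon)$.
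\end{Proposition}
\begin{proof}
\textit{An algebra at $p$.} Put $R_0=\Z[\zeta_n]\otimes\Z_p$, and let $R_0^+$ be the subring fixed by conjugation. Suppose first that $n>2$. Then $j=r/e$ is an integer and $j\le m$. The ring $R_0^+$ is a product of unramified extensions of $\Z_p$ of degree $e$. Replace each factor by its unramified extension of degree $j$ to obtain $R^+$, and put $R=R^+\otimes_{R_0^+}R_0$. A factor of $R^+$ splits in $R$ exactly if it contains $\zeta_n$, that is, if $\epsilon=1$.

If $n=2$, put $j=2r$ and let $R^+$ be the unramified extension of $\Z_p$ of degree $r$. Let $R$ be $R^+\times R^+$ if $\epsilon=1$, and the unramified quadratic extension of $R^+$ otherwise.

In both cases $R$ has rank $j$ over $R_0$ and carries the unimodular form $\Tr_{R/\Z_p}(x\bar y)$. It embeds $R_0$-linearly and isometrically into $T\otimes\Z_p$. For $n>2$, this is because unimodular hermitian $R_0$-lattices are classified by their rank. For $n=2$, the form on $R$ is split exactly if $\epsilon=1$. Since unimodular $\Z_p$-lattices are classified by rank and determinant, \eqref{adm} gives the embedding.

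\textit{A subspace of $V$.} Choose a non-degenerate free $K\otimes\R$-submodule of $V\otimes\R$ of rank $j$ containing $P_0$. By weak approximation there are $j$ vectors in $V$ which are close to a basis of this submodule at the real place, and close to an $R_0$-basis of $R$ at $p$. Let $V_1$ be their $K$-span. Then $(T\cap V_1)\otimes\Z_p\cong R$, and $V_1\otimes\R$ contains a $K$-stable positive plane $P_1$ close to $P_0$.

\textit{The CM field.} Let $U$ be the group of $K$-linear isometries of $V_1$. Its Lie algebra $\mathfrak u$ is the $\Q$-vector space of $K$-linear skew-adjoint endomorphisms. Choose $a_p\in R$ with $\bar a_p=-a_p$ and with distinct eigenvalues on $R$, and view it in $\mathfrak u\otimes\Q_p$. Write $V_1\otimes\R$ as an orthogonal sum of $P_1$ and of $K$-stable negative planes. Let $a_\infty\in\mathfrak u\otimes\R$ act on these planes by infinitesimal rotations with distinct positive speeds. Take $a\in\mathfrak u$ close to both $a_p$ and $a_\infty$, and put $E=\Q[a]$.

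The eigenvalues of $a$ are distinct, non-zero and purely imaginary. So $E$ is a product of CM fields, on which the adjoint is complex conjugation, and $\dim_\Q E=\dim_\Q V_1$. Being its own centralizer, $E$ contains $K$. Since $a_p$ is regular semisimple, the implicit function theorem shows that $E\otimes\Q_p$ is conjugate to $R[1/p]$ by an element of $U(\Q_p)$ close to $1$. Hence the maximal order of $E$ preserves $(T\cap V_1)\otimes\Z_p$. Moreover, the $K^+$-algebra $E^+$ has just one prime over each $p$-adic prime of $K^+$. So $E^+$ and $E$ are fields. Every $p$-adic prime of $E^+$ is unramified of degree $r$, and it splits in $E$ exactly if $\epsilon=1$.

\textit{The surface.} There is an $E$-stable plane close to $P_1$. By the local Torelli theorem, it is the period of a small deformation $(Y,G)$ of $(Y_0,G)$. The line $H^{2,0}(Y)$ is an eigenline of the field $E$, so its Galois conjugates span $V_1\otimes\C$. Thus $T(Y)=T\cap V_1$, and $Y$ has complex multiplication by $E$. By Section \ref{complex}, $Y$ has an ample class of degree prime to $p$. It has good reduction by Theorem \ref{BYDH}, and the type is $(r,\epsilon)$ by Theorem \ref{ito}.
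\end{proof}

\subsection{Characteristic 2}
Theorem \ref{BYDH} does not cover $p=2$. We transport good reduction along isogenies instead. The idea of doing so with moduli of twisted sheaves is that of Bragg and Yang \cite{BY}, following Huybrechts \cite{Hu} and Lieblich and Olsson \cite[Section 5]{LO}. We give a proof which includes $p=2$.

\begin{Lemma}\label{isogeny}
Let $Y$ and $Y'$ be complex projective $K3$ surfaces. Assume that $T(Y)\otimes\Z_{(p)}$ and $T(Y')\otimes\Z_{(p)}$ are unimodular and Hodge isometric. If $Y$ has good reduction, then so does $Y'$.
\end{Lemma}
\begin{proof}
Put $L=H^2(Y,\Z)$ and $L'=H^2(Y',\Z)$. By Witt's theorem over local rings \cite[Section 4]{Kn}, the isometry extends to a Hodge isometry $L\otimes\Z_{(p)}=L'\otimes\Z_{(p)}$. If $L\ne L'$, there are a prime $\ell\ne p$ and $b\in L\setminus\ell L$ with $b/\ell\in L'$. The Kneser neighbour
\[
L_b=\{x\in L\mid x.b\in\ell\Z\}+\Z\, b/\ell
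\]
is even and unimodular, and it meets $L'$ in a larger sublattice than $L$ does. By induction and the surjectivity of the period map, we may assume that $L'=L_b$.

Let $\cY$ be a smooth model of $Y$, with special fibre $X$. The class of $b$ in $H^2(Y,\mu_\ell)=H^2(\cY,\mu_\ell)$ defines a $\mu_\ell$-gerbe on $\cY$. On its fibres we consider torsion-free twisted sheaves $\cE$ of rank $\ell$, with trivial determinant and $\sum(-1)^i\dim\operatorname{Ext}^i(\cE,\cE)=0$. On $Y$, with the $B$-field $b/\ell$ and the appropriate sign convention, these are the sheaves with Mukai vector $v=(\ell,b,b^2/2\ell)$. This vector is primitive and isotropic, and $(a,x,s)\mapsto x-ab/\ell$ induces a Hodge isometry $v^\perp/\Z v\cong L_b$.

A twisted sheaf of rank $0<i<\ell$ on $X$ has non-zero first Chern class in $\frac1\ell\NS(X)$, since $\ell c_1\equiv\pm ib$ modulo $\ell$. Suppose that $\cE$ is strictly slope-semistable for some polarization. The Mukai vectors of its stable factors have square at least $-2$, so the squares of their first Chern classes are bounded below in terms of $\ell$. These classes define a locally finite set of walls. Choose an ample class $H$ on $X$ outside these walls.

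The orthogonal projection $H_Y$ of $H$ to $\NS(Y)\otimes\Q$ is ample by Nakai's criterion. Slopes for $H_Y$ on $Y$ specialize to slopes for $H$ on $X$, and on both fibres slope-semistability of $\cE$ implies slope-stability. Stability is open in each fibre. It is preserved under generization, since destabilizing subsheaves have flat limits. So the stable sheaves form an open subspace $\cN$ of the algebraic space of simple twisted sheaves over $\cO$ \cite{Li}.

The space $\cN$ is smooth over $\cO$, because $\ell$ is invertible and the traceless part of $\operatorname{Ext}^2(\cE,\cE)$ vanishes. It is separated, because a non-zero map between two of our stable sheaves on the same fibre is an isomorphism. By \cite[Theorems 3.16 and 3.19]{Yo}, $\cN_\C$ is a $K3$ surface with second cohomology $v^\perp/\Z v$, and hence $\cN_\C\cong Y'$. The special fibre $\cN_k$ is proper, by boundedness \cite{La} and Langton's theorem for twisted sheaves \cite{Li}. It is also non-empty. Indeed, $(X,H)$ has a polarized lift \cite{De}, the gerbe extends to this lift, its generic fibre carries such sheaves by \cite{Yo}, and Langton's theorem gives a semistable limit on $X$.

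Thus $\cN$ is irreducible, separated and of finite type over $\cO$. Embed it densely into a proper algebraic space over $\cO$. The special fibre of this space is connected and contains $\cN_k$ as a non-empty open and closed subset. So $\cN$ is itself proper, and it is a smooth model of $Y'$.
\end{proof}

\begin{Proposition}\label{two}
Let $p=2$. The deformation class of $(Y_0,G)$ contains a pair $(Y,G)$ such that $Y$ has good reduction, and $T(Y)$ has rank $\varphi(n)$ and is unimodular at $2$.
\end{Proposition}

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|l|c|c|}
\hline
$n$&equation&$g$&singularities modulo $2$\\
\hline
$3$&$y^2=x^3+t^5(t+1)^2$&$(1,0,0)$&$2E_8+D_4$\\
$3'$&$y^2=x^3+t(t^5+1)^2$&$(1,0,0)$&$5D_4$\\
$5$&$y^2+xy+t^5y=x^3$&$(0,0,1)$&$A_{14}+A_2$\\
$5'$&$y^2+xy+(\frac1{27}-t^5)y=x^3$&$(0,0,1)$&$A_4+6A_2$\\
$7$&$y^2+t^4y=x^3+t^3x$&$(5,4,1)$&$E_7+E_6$\\
$7'$&$y^2+y=x^3+t^7x$&$(0,0,1)$&$A_1$\\
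$9$&$y^2+t^4y=x^3+t^5$&$(2,3,3)$&$E_8+E_6$\\
$11$&$y^2+ty=x^3+t^5x$&$(8,1,1)$&$E_7+A_2$\\
$13$&$y^2=x^3+t^5x+t$&$(2,3,6)$&$E_7+13A_1$\\
$15$&$y^2+t^5y=x^3+t^5$&$(5,0,3)$&$E_8+A_2$\\
$15'$&$y^2+(t^5+1)y=x^3$&$(5,0,3)$&$6A_2$\\
$17$&$y^2+ty=x^3+t^7x$&$(12,1,1)$&$A_2+A_1$\\
$19$&$y^2=x^3+t^7x+t$&$(2,3,6)$&$20A_1$\\
$21$&$y^2+y=x^3+t^7$&$(7,0,3)$&$E_8$\\
$25$&$w^2+x^3w=xy^5+yt^5$&$(0,20,1)$&none\\
$27$&$y^2+t^5y=x^3+t$&$(1,15,3)$&$A_2$\\
$33$&$y^2+y=x^3+t^{11}$&$(11,0,3)$&none\\
\hline
\end{tabular}
\medskip
\caption{Surfaces with good reduction at $2$. The automorphism $g$ multiplies $(x,y,t)$ by the indicated powers of $\zeta_n$.}\label{table}
\end{table}

\begin{proof}
The index $n$ is odd and $\varphi(n)\le21$, so $n$ appears in Table \ref{table}. Row $25$ is a surface in $\mathbb P(1,1,1,3)$, and the other rows are Weierstrass models over $\mathbb P^1_t$. Most of the equations are forms of those of Kond\=o and Vorontsov, see \cite{Ko}. Each defines a flat projective $\Z_{(2)}$-scheme whose special fibre has only the listed rational double points. By simultaneous resolution \cite{Ar}, the corresponding complex $K3$ surface has good reduction. In each row, $g$ multiplies the two-form by a primitive $n$-th root of unity.

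\textit{The transcendental lattices in the table.} In the unprimed rows we have $m=1$ for the group $\langle g\rangle$. This is automatic if $\varphi(n)\ge12$. Otherwise the complex fibration has reducible fibres of the types in the last column, with $A_2$ in place of $D_4$ for $n=3$. The automorphism $g$ preserves each of them and has odd order. So it acts trivially on the trivial lattice, whose rank exceeds $22-2\varphi(n)$, and again $m=1$. Hence the transcendental lattice has rank $\varphi(n)$ and is unimodular away from $n$.

The surfaces $3'$, $5'$, $7'$ have dominant rational maps of degree $\ell=5,3,3$ to the surfaces $3$, $5$, $7$. They are given by the base change $t\mapsto t^5$, a $3$-isogeny, and the base change $t\mapsto t^{-3}$. After inverting $\ell$, the transcendental lattice is therefore that of the unprimed row, rescaled by $\ell$.

In row $15$ the trivial lattice has corank $2$ in the N\'eron--Severi lattice. So $g^3$, which has order $5$, acts trivially on the latter. The discriminant group is thus killed by $1-\zeta_5$, and it has no $3$-torsion. In row $15'$ the trivial lattice has rank $14$ and determinant $\pm3^6$. The transcendental lattice then has signature $(2,6)$, so it is not unimodular. Its discriminant group is a $\Z[\zeta_{15}]$-module, and the prime over $3$ has norm $3^4$. So this group has order $3^4$.

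For each row, choose a generator $v$ of the transcendental lattice, localized at $2$, over $\Z_{(2)}[\zeta_n]$. Put $\alpha=\langle v,v\rangle\in K^+$. It is a unit at $2$. It is positive at the real place $K^+\subset\R$ and negative at the others.

\textit{The case $m\ge2$.} Take $\alpha$ from row $n$. The equation $\langle v,v\rangle=\alpha$ for $v\in V$ defines an affine quadric over $K^+$ in $2m\ge4$ variables, which has points over every completion. At the distinguished real place it has a point in $P_0$. At $2$ it has a point in the unimodular hermitian lattice $T\otimes\Z_2$. By the Hasse--Minkowski theorem and weak approximation, there is a solution $v\in V$ close to these. The positive plane in $Kv\otimes\R$ is the period of a small deformation $(Y,G)$ with $T(Y)\otimes\Z_{(2)}=\Z_{(2)}[\zeta_n]v$. By Lemma \ref{isogeny}, $Y$ has good reduction.

\textit{The case $m=1$.} Here we take $Y=Y_0$, so that $T(Y)=T$. Define $\beta\in K^+$ for $Y$ in the same way as $\alpha$. A symplectic automorphism of odd prime order has order $3$, $5$ or $7$, and its invariant lattice has rank $10$, $6$ or $4$ respectively \cite{Ni}. For an element of $G_s$, this lattice contains $T$ and an ample class. Hence the primes dividing $|G|$ lie in the set
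\[
\Sigma=\begin{cases}\{3,5,7\}&n=3,\\ \{3,n\}&n=5,7,\\ \{\text{primes dividing }n\}&\text{otherwise.}\end{cases}
\]
So $\beta$ is a local norm from $K$ at all finite places outside $\Sigma$. The same holds for the tabulated $\alpha$, which have the same signs as $\beta$.

The number of places of $K^+$ over $\Sigma$ which do not split in $K$ is two for $n=3,5,7,15$, and one otherwise. Here we use that $7$ splits in $\Q(\sqrt{-3})$ and that $3$ splits in $\Q(\sqrt{-11})$. By the Hasse norm theorem and the product formula, our conditions leave at most two classes modulo norms in the first case, and at most one in the second. For $n=3,5,7,15$ the two rows give different classes. Indeed, by the computations above, the valuations of their elements $\alpha$ at the inert place over $5,3,3,3$ respectively have different parity.

Therefore $\beta=c\bar c\,\alpha$ for one of the rows and some $c\in K^\times$. Multiplying $c$ by a suitable $u/\bar u$, we may assume that it is a unit at $2$. We obtain a $\Z_{(2)}[\zeta_n]$-linear isometry between the localized transcendental lattices. It is a Hodge isometry, because on both surfaces $H^{2,0}$ is the eigenline for the inclusion $K\subset\C$. Lemma \ref{isogeny} completes the proof.
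\end{proof}

\section{Deformation classes of tame actions}
\subsection{Existence}
\begin{Proposition}\label{existence}
Let $(Y,G)$ be a complex non-symplectic pair with $p\nmid|G|$. If $Y$ has good reduction, then some pair in its deformation class is the complex fibre of a lift of a pair over $k$.
\end{Proposition}
\begin{proof}
Put $\nu=\nu(Y,G)$. Choose a primitive general ample class $h\in L^G$, and a smooth model on which $h$ is nef. It defines an $\cO$-point of an affine \'etale chart $B$ of the moduli stack of quasi-polarized $K3$ surfaces over $\cO$. Over the ample locus of $B_\C$, the actions of $G$ on the fibres which fix $h$ form a finite scheme. Let $Z$ be its connected component through $(Y,G)$. It is smooth of dimension $\nu$, and it parametrizes pairs in the class of $(Y,G)$. We may assume that $Z$ is defined over $\cO[1/p]$.

Let $\cZ$ be the normalization, in the function field of $Z$, of the closure of the image of $Z$ in $B$. It is finite over $B$ and flat over $\cO$. The point $(Y,G)$ extends to an $\cO$-point of $\cZ$. So the special fibre of $\cZ$ is non-empty and of pure dimension $\nu$.

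Let $\eta$ be one of its generic points, and $k'$ an algebraic closure of the residue field of $\eta$. The local ring at $\eta$ is dominated by a complete discrete valuation ring with residue field $k'$. Over this ring we obtain a smooth model of the generic member of $Z$, with special fibre $X'$. The number $m$ and the lattice $\NS^G$ with its class $h$ are algebraic invariants, constant along $Z$. We are thus in the situation of Section \ref{reductionsetup}, with $k'$ in place of $k$ and with $h$ general. In particular $G$ acts faithfully on $X'$ with index $n$.

This action spreads out to the pull-back of the universal family to a $k$-variety $C$ of dimension $\nu$ which is quasi-finite over $B$. Let $c\in C$ be a closed point. The map from the formal neighbourhood of $c$ to the deformation space of the fibre $X_c$ is finite, because $B$ is \'etale over the moduli stack. It factors through the deformation space of $(X_c,G)$. By Proposition \ref{lift},
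\[
\nu\le\nu(X_c,G)=\nu(X',G).
\]
Hence $m(X',G)\ge m(Y,G)$, and $h$ is ample on $X'$ by Proposition \ref{noroots}.

So the ample locus $\cZ^\circ\subset\cZ$ contains $\eta$. It is normal with generic fibre $Z$, and therefore the action of $G$ extends to the family over $\cZ^\circ$. Being flat with non-empty special fibre, $\cZ^\circ$ has an $\cO$-point after enlarging $\cO$. This is the required lift.
\end{proof}

\subsection{Uniqueness}
We use the following results on Shimura varieties.
\begin{Theorem}\label{shimura}
Let $h$ be a primitive vector in the $K3$ lattice with $h^2=2d>0$ and $p\nmid d$, and put $\Lambda=h^\perp$.
\begin{itemize}
\item[a)] Let $M$ be the moduli space over $W$ of primitively polarized $K3$ surfaces of degree $2d$, with an orientation and a sufficiently fine level structure prime to $p$. The period map extends to an open immersion of $M$ into an integral model $\mathcal S$ of the Shimura variety of $\SO(\Lambda)$. This model is finite over the integral canonical model for $\SO(\widetilde\Lambda)$, where $\widetilde\Lambda\supset\Lambda$ is an even lattice with two positive squares which is unimodular at $p$.
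\item[b)] Consider a Shimura variety of Hodge type whose level is hyperspecial at $p$ and sufficiently small away from $p$. Every connected component of its integral canonical model over $W$ is smooth with geometrically irreducible fibres.
\end{itemize}
\end{Theorem}
\noindent For odd $p$, part a) is proved in \cite{MP1}. For $p=2$ the period map is \'etale by \cite[Appendix A]{KM} and \cite[Section 5]{IIK}; it is then an open immersion, since it is separated and an open immersion on generic fibres. In b), smoothness is proved in \cite{Ki,KM}. Irreducibility follows from the smooth projective compactifications of \cite[Theorems 1 and 2]{MP2} and Zariski's connectedness theorem.

\begin{Proposition}\label{uniqueness}
Let $(X_1,G_1)$ and $(X_2,G_2)$ be tame non-symplectic pairs over $k$. If the complex fibres $(Y_i,G_i)$ of their lifts lie in one deformation class, then so do the pairs $(X_i,G_i)$.
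\end{Proposition}
\begin{proof}
\textit{A common polarization.} Parallel transport identifies both groups with a group $G$, and both $H^2(Y_i,\Z)$ with one $G$-lattice $L$. The periods $\omega_1,\omega_2$ then lie in one connected component $\D^+$ of $\D$. After a change of sign if necessary, the positive cones in $L^G\otimes\R$ agree. Choose a primitive general class $h$ in this cone with $p\nmid h^2/2$.

No root of $\NS(Y_i)$ is orthogonal to $h$. So a unique element of the Weyl group of $\NS(Y_i)$ moves $h$ into the ample cone. By uniqueness it commutes with $G$, and it fixes $\omega_i$. After changing the markings by these elements, $h$ is ample on $Y_1$ and $Y_2$.

Choose smooth models $\cY_i$ of $Y_i$ on which $h$ is nef. By Proposition \ref{reduction} a), their special fibres are the pairs $(X_i,G)$, and $m(X_i,G)=m(Y_i,G)$. By Proposition \ref{noroots}, $\cY_i$ is a lift of $(X_i,G)$ on which $h$ is ample.

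\textit{A Shimura variety.} Let $U$ be $\SO(V)$ if $n=2$, and the unitary group of $V$, viewed over $\Q$, if $n>2$. Letting it act trivially on the complement of $T$, we embed it into $\SO(\Lambda)\subset\SO(\widetilde\Lambda)$. Since $T$ is unimodular at $p$ and $p\nmid n$, it extends to a closed reductive subgroup over $\Z_{(p)}$. So does its preimage $\widetilde U$ in $\GSpin(\widetilde\Lambda)$. The orbit of $\omega_1$ defines a Shimura datum of Hodge type for $\widetilde U$, with $\D^+$ as a connected component.

Take hyperspecial level at $p$ and small level elsewhere. Let $\cZ$ be the component of the integral canonical model with $\cZ(\C)=\Gamma\backslash\D^+$. The group $\Gamma$ acts on $L$, fixes $h$ and commutes with $G$. The models for $\widetilde U$ and $\GSpin(\widetilde\Lambda)$ are finite over the same Siegel moduli space, and the latter is finite over the model for $\SO(\widetilde\Lambda)$. Since $\cZ$ is normal, we obtain a finite morphism $\cZ\to\mathcal S$.

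\textit{The family.} Let $\cZ^\circ$ be the preimage of $M$. It is open in $\cZ$ and carries a family of polarized $K3$ surfaces. Over $\cZ^\circ_\C$, the group $G$ acts on the local system $L$ by Hodge isometries fixing $h$. By the Torelli theorem it acts on the family. This action is defined over some $\cO[1/p]$, and it extends over the normal scheme $\cZ^\circ_\cO$.

The models $(\cY_i,h)$ and their markings define $\cO$-points of $M$. Their complex fibres are the images of the points $\omega_i\in\cZ(\C)$. By finiteness they lift to $\cO$-points of $\cZ^\circ$. The resulting actions on $\cY_i$ are the given ones, since they agree on $L$. So $(X_1,G)$ and $(X_2,G)$ are fibres of one family over $\cZ^\circ_k$, which is irreducible by Theorem \ref{shimura} b).
\end{proof}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{cor}}
\begin{proof}[Proof of Theorem \ref{main}]
Lifts exist by Proposition \ref{lift}. The map is well defined by Lemma \ref{welldefined}, and injective by Proposition \ref{uniqueness}. Every complex class with $p\nmid|G|$ has an admissible type with $r=e$. So it has a member with good reduction, by Proposition \ref{CM} for odd $p$ and by Proposition \ref{two} for $p=2$. Proposition \ref{existence} gives surjectivity. The last assertion follows from Proposition \ref{lift} and smooth proper base change.
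\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $G\ne G_s$, the pair lifts, and so $G_s$ acts symplectically on a complex $K3$ surface. This proves (i). Part (ii) follows from Theorem \ref{main} for non-symplectic actions, and from \cite[Theorems 1.1 and 1.2]{OS} and \cite{Mu} for symplectic ones.

Let $p>19$. All pairs over $k$ are tame, and no complex $K3$ surface has an automorphism of order $p$. By \cite{BHo} there are $4167$ saturated non-symplectic classes over $\C$. It remains to see that our bijection respects saturation. The automorphisms of $X$ fixing $H^2(X,\Q_\ell)^{G_s}$ pointwise fix a $G$-invariant ample class. Together with $G$ they therefore generate a finite group, which lifts by Proposition \ref{lift}. Conversely, such an automorphism of the complex fibre of a lift fixes a relatively ample class, so it specializes to $X$. Both passages preserve the action on cohomology.
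\end{proof}

\section{Heights and Artin invariants}
\subsection{Necessary conditions}
\begin{Proposition}\label{necessary}
Let $(X,G)$ be a tame non-symplectic pair, where $X$ has type $(r,\epsilon)$. Assume that $p$ is odd or $\epsilon=1$. Then $(r,\epsilon)$ is admissible for the complex fibre $(Y,G)$ of a lift over $W$.
\end{Proposition}
\begin{proof}
\textit{Finite height.} The module $D=H^2(X,W\cO_X)$ is the Dieudonn\'e module of the formal Brauer group \cite{AM}. It is free of rank $r$, and its Verschiebung $\mathsf V$ satisfies $D/\mathsf VD=H^2(X,\cO_X)$ and $\mathsf V^rD=pD$. The group $G$ acts on the line $\mathsf V^iD/\mathsf V^{i+1}D$ by $\chi^{-p^{-i}}$. Multiplication by $p$ identifies the lines for $i=0$ and $i=r$, so $p^r\equiv1\pmod n$.

The part of $H^2_{\mathrm{cris}}(X/W)[1/p]$ of slope different from $1$ is the sum of $D[1/p]$ and its dual. If $n>2$, the characters $\chi$ and $\chi^{-1}$ together occur $2r/e$ times in it, so $r\le em$. If $n=2$, it lies in the $\chi$-eigenspace, so $2r\le m$.

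Suppose that $n=2$ and $2r=m$. After a Tate twist, the $\chi$-eigenspace is then the sum of two isotropic Frobenius-stable subspaces. The wedge product $u$ of a basis of one and the dual basis of the other is Frobenius-invariant, and $u^2=(-1)^r$. The crystalline comparison theorem identifies the quadratic space $\bigwedge^m(T\otimes\Q_p)$ with $\Q_pu$. So $(-1)^r\det T$ is a square modulo $p$.

\textit{The supersingular case.} Put $A=\NS(X)^\vee/\NS(X)$. By Nygaard \cite[Theorems 1.12 and 2.1]{Ny}, we have $n\mid p^r+1$, and $A\otimes k$ is the sum of the characters $\chi^{-p^{-i}}$ for $0\le i<2r$; see also the proof of \cite[Theorem 3.1]{OS}. It is a quotient of $\NS(X)^\vee\otimes k$, in which $\chi$ and $\chi^{-1}$ have multiplicity $m$. The same count gives $r\le em$ for $n>2$, and $2r\le m$ for $n=2$.

Suppose that $n=2$ and $2r=m$. Let $T'$ be the orthogonal complement of $S$ in $\NS(X)$. Since $S$ is unimodular at $p$, the discriminant group of $T'\otimes\Z_p$ is $A\cong(\Z/p\Z)^{2r}$. So $T'\otimes\Z_p$ is a unimodular lattice rescaled by $p$. The quadratic form on $A$ is non-split \cite[Section 3]{Og}, which means that $(-1)^r\det T'$ is not a square in $\Q_p$. Finally, $\det\NS(X)=-p^{2r}$ and $\det L=-1$, so $\det T'$ and $\det T$ agree up to a rational square.
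\end{proof}

\subsection{Proof of Theorems \ref{superspecial} and \ref{types}}
\begin{proof}[Proof of Theorem \ref{types}]
The condition is necessary by Proposition \ref{necessary}. If it holds, Proposition \ref{CM} gives a complex pair with $G_s=N$ whose surface has good reduction of type $(r,\epsilon)$. By Proposition \ref{reduction} a), $G$ acts faithfully on the reduction with $G_s=N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{superspecial}]
For odd $p$, this is Theorem \ref{types} for the type $(1,-1)$. Let $p=2$. If $G$ acts on the superspecial surface, then $G/G_s$ acts faithfully on the discriminant group $(\Z/2\Z)^2$ by \cite[Theorem 3.1]{OS}. As $n$ is odd, $n=3$. The complex pair exists by Proposition \ref{lift}.

Conversely, assume that there is a complex pair with $n=3$. Choose $(Y,G)$ as in Proposition \ref{two}. Then $G$ acts faithfully on the reduction $X$ with $G_s=N$, and $\NS(X)$ contains the lattice $\NS(Y)$, which has rank $20$ and is unimodular at $2$. If $X$ had finite height $r$, its Picard number would be at most $22-2r$. This would force $r=1$, contrary to the congruence $2^r\equiv1\pmod3$ of Proposition \ref{necessary}. So $X$ is supersingular. Its discriminant group has length at most $2$, and hence its Artin invariant is $1$.
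\end{proof}

\begin{Remark}
Theorems \ref{superspecial} and \ref{types} concern the groups $N\subset G$. They cannot be refined to each deformation class. For example, let $p=3$, and consider the involutions with invariant lattice $\mathrm{II}_{1,17}\oplus A_1$. Here $m=3$, so the type $(1,-1)$ is admissible. In the N\'eron--Severi lattice of the superspecial surface, the complement of $\mathrm{II}_{1,17}$ is even and definite of rank $4$ and determinant $9$, so it is $A_2\oplus A_2$. It follows that some root is orthogonal to $\mathrm{II}_{1,17}\oplus A_1$. This lattice therefore contains no ample class, and the deformation class has no superspecial member.
\end{Remark}

\end{document}
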